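# Exact Gaussian limit of distributed phase sensing with photon loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error with which Gaussian light can estimate a linear combination of phases in a lossy network. The result is exact for every photon number and all real weights, provided that nodes whose weights have the same sign have the same loss. It covers mixed and displaced probes, any number of noiseless idlers, and all measurements. One squeezed vacuum per sign is always sufficient. Below an explicit photon-number threshold all of its light should be sent to the nodes, and above the threshold part of it should be retained. We give the optimal observable in both regimes. For arbitrary node-dependent losses we find the optimal error through second order in the inverse photon number, with and without idlers.

## I. Introduction

Entanglement between separated sensors can reduce the error in a global quantity such as a weighted sum of phases [1–3]. Oh, Lee, Lie, and Jeong [4] showed that, without loss, the best Gaussian probe for an average phase is one squeezed vacuum divided among the nodes. Its error is $1/[8\bar N(\bar N+1)]$ at mean photon number $\bar N$. Oh, Jiang, and Lee [5] treated weights of both signs. They proved optimality among undisplaced probes and examined displacement numerically for two modes. For a single parameter in a lossless passive circuit, the Gaussian optimum was found in Ref. [6]. Gong and Guha [7] recently showed that idlers cannot improve it, and expected this to change with loss.

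With loss, particular families of probes have been evaluated. These include single-mode states [8], the network probes of Refs. [3,4], two-mode squeezed states [9,10], and squeezed light in a balanced interferometer [10,11]. Bounds valid for all states are also known [12]. To our knowledge, the optimum over all Gaussian probes has remained unknown even for one lossy phase.

Here we find that optimum for networks with arbitrary weights, together with a probe and an observable that attain it. The lossless limit removes the zero-displacement assumption of Ref. [5].

We use quadratures $\hat{\boldsymbol Q}=(\hat x_1,\hat p_1,\dots)^{\rm T}$ with $[\hat Q_j,\hat Q_k]=i\Omega_{jk}$. A Gaussian state has mean $\boldsymbol d$ and covariance matrix $V_{jk}=\langle\{\hat Q_j-d_j,\hat Q_k-d_k\}\rangle$, so that $V=\mathbb 1$ for the vacuum. Let $\hat h=\frac12(\hat{\boldsymbol Q}-\boldsymbol d)^{\rm T}h(\hat{\boldsymbol Q}-\boldsymbol d)+\boldsymbol\beta^{\rm T}(\hat{\boldsymbol Q}-\boldsymbol d)$, with $h$ real and symmetric. Wick's theorem gives

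$$
\operatorname{Var}\hat h=\tfrac18\operatorname{Tr}[(hV)^2+(h\Omega)^2]+\tfrac12\boldsymbol\beta^{\rm T}V\boldsymbol\beta. \tag{1}
$$

## II. Distributed sensing with loss

Node $i=1,\dots,M$ applies $e^{-i\phi_i\hat a_i^\dagger\hat a_i}$ and a pure-loss channel of known transmissivity $\eta_i>0$. We write

$$
\ell_i=(1-\eta_i)/\eta_i,\qquad \kappa_i=1/\ell_i .
$$

The mean photon numbers entering the channels obey $\sum_iN_i\le\bar N$. The probe may include finitely many noiseless idler modes, whose energy is not counted, as in Refs. [7,10]. An external phase reference is available.

All phases are unknown, and the target is $\phi^*=\boldsymbol w^{\rm T}\boldsymbol\phi$, with $w_i\ne0$ and $\sum_i|w_i|=1$. If $H$ is the quantum Fisher information matrix (QFIM) of the output, every locally unbiased estimator satisfies

$$
\Delta^2\phi^*\ge\mathcal E\equiv\sup_{\boldsymbol g}\left(2\boldsymbol g^{\rm T}\boldsymbol w-\boldsymbol g^{\rm T}H\boldsymbol g\right). \tag{2}
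$$

For invertible $H$, this is the figure of merit $\boldsymbol w^{\rm T}H^{-1}\boldsymbol w$ of Refs. [4,5]. We place the operating point at $\boldsymbol\phi=0$ and minimize $\mathcal E$ over probes.

## III. Lossy Gaussian distributed sensor

### A. Bound on the quantum Fisher information matrix

Our starting point is a bound that involves only the lost light. Let $(V,\boldsymbol d)$ describe the environment after the channels, and put $S=V+2\boldsymbol d\boldsymbol d^{\rm T}$. Let $v$ be the diagonal matrix equal to $v_i=\kappa_ig_i$ on mode $i$. For every real symmetric $h$,

$$
\tfrac14\boldsymbol g^{\rm T}H\boldsymbol g\le\sum_i\kappa_ig_i^2N_i-\Phi_v(h;S), \tag{3}
$$

where

$$
\Phi_v(h;S)=\tfrac14\operatorname{Tr}[h\{v,S-\mathbb 1\}]-\tfrac18\operatorname{Tr}[(hS)^2+(h\Omega)^2]. \tag{4}
$$

Appendix A derives this by the purification method of Escher *et al.* [12], and $h=0$ gives their linear loss bound. The subtracted term measures what the environment can learn about the scale of its own field. It is an instance of the trade-off between output and environment studied by Faist *et al.* [13]. Idlers do not appear in Eq. (3), and displacement enters only through $S$.

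### B. Optimal product Gaussian probe

Consider one node that receives $N$ photons and loses $n=(1-\eta)N$ of them. For $0<t\le\ell$, prepare a squeezed vacuum with

$$
N_0=n(1+t)/t \tag{5}
$$

photons. A beam splitter sends $N$ photons to the node and keeps the rest as an idler. At $t=\ell$ nothing is kept. The quantum Fisher information of this probe is (Appendix C)

$$
F_\eta(N,t)=4\kappa N\left[1-\frac{\eta(1+t^2)}{1+2n+t}\right]. \tag{6}
$$

The maximum over $0\le t\le\ell$ occurs at $t_*=\min(\ell,z)$, where

$$
z=\sqrt{(1+2n)^2+1}-(1+2n)
$$

is the positive root of $z^2+2(1+2n)z=1$. The condition $\ell\le z$ is equivalent to

$$
N\le N_{\rm th}(\eta)\equiv\frac{2\eta^2-1}{4\eta(1-\eta)^2}. \tag{7}
$$

The maximum is therefore

$$
F_\eta(N)=
\begin{cases}
\dfrac{8\eta^2N(N+1)}{1+2\eta(1-\eta)N}, & N\le N_{\rm th},\\[3mm]
\dfrac{4\eta N}{1-\eta}\,(1-2\eta z), & N\ge N_{\rm th}.
\end{cases} \tag{8}
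$$

It increases with $N$, and $F_1(N)=8N(N+1)$.

Appendix B proves that no Gaussian probe exceeds Eq. (8), however many signal and idler modes it contains. If the nodes are probed independently, each with its own idlers, the QFIM is diagonal. The best error is then the minimum of $\sum_iw_i^2/F_{\eta_i}(N_i)$ over photon allocations.

### C. Optimal entangled Gaussian probe

Let the nodes of positive weight have transmissivity $\eta_+\in(0,1]$ and those of negative weight $\eta_-\in(0,1]$. Let $W_\pm$ be the sum of $|w_i|$ over each group. Our main result is that the minimum over all Gaussian probes is

$$
\boxed{\;\mathcal E_{\rm opt}=\min_{N_++N_-=\bar N}\left[\frac{W_+^2}{F_{\eta_+}(N_+)}+\frac{W_-^2}{F_{\eta_-}(N_-)}\right],\;} \tag{9}
$$

where an empty group is omitted. The lower bound is proved in Appendix B and attainability in Appendix C.

The optimal probe uses one source of the form (5) per group, with $t=t_*$. A beam-splitter network (BSN) divides its signal beam with power fractions $|w_i|/W_\pm$. For the average phase with uniform loss, Eq. (9) is $1/F_\eta(\bar N)$ for every $M$.

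For $\eta_\pm=1$, Eq. (9) reproduces the errors of Refs. [4,5]. It proves that neither displacement nor idlers can lower them, for any weights and any number of nodes.

For $\eta<1$, Ref. [4] quotes the error $1/[4\eta\bar N(2\eta\bar N+\eta+1)]$ for its probe. The denominator is four times the output photon-number variance, which for a mixed state only bounds the Fisher information from above. That error is therefore not attainable. The Fisher information of that probe is the first line of Eq. (8), the known expression for lossy squeezed vacuum [8].

### D. Role of entanglement with an idler

If the optimal $N_\pm$ lie below their thresholds, Eq. (9) is reached without idlers. For example, $N_{\rm th}(0.9)\approx17.2$ and $N_{\rm th}(0.8)\approx2.2$. For $\eta\le1/\sqrt2$, every positive photon number is above threshold.

For weights of one sign the threshold is sharp: if $\bar N>N_{\rm th}$, no idler-free Gaussian probe attains Eq. (9). The exact idler-free optimum for such weights is

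$$
\frac1{\mathcal E_{\text{no idler}}}=\max_{0\le s\le\bar N}\left[\frac{8\eta^2s(s+1)}{1+2\eta(1-\eta)s}+\frac{4(\bar N-s)}{\ell+(\sqrt{s+1}-\sqrt s)^2}\right]. \tag{10}
$$

Both statements are proved in Appendix D. For phase sensing, they locate exactly where the no-go theorem of Ref. [7] stops holding under loss.

At $\eta=1/2$ and $\bar N=1$, the probe of Ref. [4] has Fisher information $8/3$. So does a two-mode squeezed vacuum with a noiseless idler, whose value is $4\eta N(N+1)/(1+n)$ [9,11]. The optimum is $4(3-\sqrt5)\approx3.06$. At the same loss and $\bar N\to0$, the gain over the best idler-free probe tends to $4-2\sqrt2\approx1.17$.

## IV. Practical considerations

### A. Implementation of the optimal scheme

Each group needs one squeezer and passive optics. At the receiver, the inverse BSN collects the surviving signal into one mode $\hat B$. A beam splitter of transmissivity $q=\kappa t$ combines it with the idler $\hat a_I$:

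$$
\hat c=\sqrt q\,\hat B+\sqrt{1-q}\,\hat a_I,\qquad \hat f=\sqrt{1-q}\,\hat B-\sqrt q\,\hat a_I .
$$

For a $p$-squeezed source, the optimal observable is

$$
\hat L=-\frac{2q\sqrt{N_0(N_0+1)}}{1+2n+t}\{\hat x_c,\hat p_c\}+2i\sqrt{q(1-q)}\,(\hat c^\dagger\hat f-\hat f^\dagger\hat c). \tag{11}
$$

With $F_\pm=F_{\eta_\pm}(N_\pm)$, the estimator is $W_+\hat L_+/F_+-W_-\hat L_-/F_-$.

Below threshold $q=1$, and Eq. (11) reduces to the observable $\hat x\hat p+\hat p\hat x$ of Ref. [14]. Yanagimoto *et al.* [15] proposed measuring it with a parametric amplifier driven by a squeezed pump.

Above threshold, $\hat L=\sum_{jk}\Lambda_{jk}\{\hat x_j,\hat p_k\}$ for a real $2\times2$ matrix $\Lambda$. The Gaussian unitaries $\hat{\boldsymbol x}\to U\hat{\boldsymbol x}$, $\hat{\boldsymbol p}\to U^{-\rm T}\hat{\boldsymbol p}$ act on $\Lambda$ by similarity. If its eigenvalues are real and distinct, two single-mode measurements of $\hat x\hat p+\hat p\hat x$ suffice. If they are complex, $\hat L$ becomes the sum of a two-mode squeezing generator and a photon-number difference that commutes with it.

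### B. Effects of unequal loss

Now let the $\eta_i\in(0,1)$ be arbitrary. Sort the nodes into classes $\alpha$, each containing all nodes with a given sign of $w_i$ and a given transmissivity. Put $A=\sum_i|w_i|\sqrt{\ell_i}$. For a fixed network and $\bar N\to\infty$, the optimal Gaussian error is

$$
\mathcal E_{\rm opt}=\frac{A^2}{4\bar N}\left[1+\frac K{\bar N}+o(\bar N^{-1})\right], \tag{12}
$$

with

$$
K=\begin{cases}\frac12\sum_\alpha\kappa_\alpha&\text{with idlers},\\[1mm] \frac12\sum_\alpha(\kappa_\alpha+\ell_\alpha)&\text{without idlers}.\end{cases} \tag{13}
$$

Moreover, one squeezer per class achieves an error of at most $(A^2/4\bar N)(1+K/\bar N)$ at every $\bar N$. The proofs are in Appendix E.

The leading term follows from the loss bound [12] and cannot be beaten by any probe, Gaussian or not. Equation (12) says that, to this order, the restriction to Gaussian light costs exactly $K$ photons relative to that bound. The cost is paid once per class, whatever the number of nodes in it.

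## V. Discussion

We have extended the Gaussian optimum of Refs. [4,5] to lossy networks and to the full set of Gaussian probes. A divided squeezed vacuum remains optimal, with one change: beyond the threshold (7), one output of the BSN should stay at the source. When idlers are available, displacement and correlations between the two sign groups never lower Eq. (9).

As in those works, the errors are local Cramér-Rao errors. Two finite-energy problems remain open. One is unequal loss within a sign group, and the other is the idler-free problem with both signs above threshold. For these, Eq. (12) gives only the first two orders. We have also not analyzed idler loss or the finite nonlinearity of a real receiver.

## Appendix A: Derivation of the bound on the QFIM

Assume $\eta_i<1$. With vacuum modes $\hat o_i$, the output and environment modes are

$$
\hat b_i=\sqrt{\eta_i}\,\hat a_i+\sqrt{1-\eta_i}\,\hat o_i,\qquad
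\hat e_i=\sqrt{1-\eta_i}\,\hat a_i-\sqrt{\eta_i}\,\hat o_i .
$$

Let $|\Psi\rangle$ be a Gaussian purification of the whole state. The purifying modes may be counted as extra environment modes with $\eta_i=g_i=v_i=0$. Define

$$
\hat D=\sum_i\left(v_i\hat e_i^\dagger\hat e_i-g_i\hat b_i^\dagger\hat b_i\right).
$$

Let $\hat h$ be an environment observable of the form used in Eq. (1). Then $e^{i\theta(\hat D-\hat h)}|\Psi\rangle$ purifies the output at $\boldsymbol\phi=\theta\boldsymbol g$. Monotonicity of the Fisher information gives

$$
\boldsymbol g^{\rm T}H\boldsymbol g\le4\operatorname{Var}(\hat D-\hat h).
$$

Since $\hat o_i|\Psi\rangle=0$,

$$
\hat b_i|\Psi\rangle=\sqrt{\kappa_i}\,\hat e_i|\Psi\rangle,\qquad
\hat D|\Psi\rangle=-\sum_ig_i\sqrt{\kappa_i}\,\hat o_i^\dagger\hat a_i|\Psi\rangle .
$$

The second identity gives $\langle\hat D\rangle=0$ and $\langle\hat D^2\rangle=\sum_i\kappa_ig_i^2N_i$. The first, together with $[\hat b_i,\hat h]=0$, gives

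$$
\langle\hat D\hat h\rangle=\sum_iv_i\langle\hat e_i^\dagger[\hat e_i,\hat h]\rangle .
$$

On a normally ordered monomial, $\hat e_i^\dagger[\hat e_i,\cdot\,]$ counts the creation operators of mode $i$. Hence $\operatorname{Re}\langle\hat D\hat h\rangle$ is the derivative of $\langle\hat h\rangle$ under the rescaling $\dot{\boldsymbol d}=v\boldsymbol d/2$, $\dot V=\{v,V-\mathbb 1\}/2$. It equals $\frac14\operatorname{Tr}(h\dot V)+\boldsymbol\beta^{\rm T}\dot{\boldsymbol d}$. Using Eq. (1), we obtain

$$
\tfrac14\boldsymbol g^{\rm T}H\boldsymbol g\le\sum_i\kappa_ig_i^2N_i-\left[\Phi_v(h;V)+\boldsymbol\beta^{\rm T}v\boldsymbol d-\tfrac12\boldsymbol\beta^{\rm T}V\boldsymbol\beta\right]. \tag{A1}
$$

For $\boldsymbol\beta=h\boldsymbol d$, the bracket equals

$$
\Phi_v(h;S)+\tfrac12(\boldsymbol d^{\rm T}h\boldsymbol d)^2. \tag{A2}
$$

Dropping the last term proves Eq. (3).

## Appendix B: Optimality among all Gaussian probes

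Consider a group of modes with common $\eta<1$ and total input photon number $N>0$. Define

$$
j(t)=\frac{n(1+t^2)}{1+2n+t},
$$

so that $F_\eta(N,t)=4\kappa N-4\kappa^2j(t)$. The unique minimum of $j$ on $[0,\ell]$ is at $t_*$. We first show that there is a *positive semidefinite* $h$ with

$$
\Phi_{\mathbb 1}(h;S)\ge j(t_*). \tag{B1}
$$

Positivity will then allow us to combine the two sign groups.

### 1. Reduction to one mode

Write $Y=S-\mathbb 1=Y_c+Y_a$, where $Y_c$ commutes and $Y_a$ anticommutes with $\Omega$. The matrix $Y_c$ is the real form of $2\langle\hat e_j^\dagger\hat e_k\rangle$. It is positive semidefinite, has trace $4n$, and has doubly degenerate eigenvalues. Thus $\operatorname{Tr}Y_c^2\le8n^2$.

Also $\operatorname{Tr}Y_a^2=8m^2$, where $m^2=\sum_{jk}|\langle\hat e_j\hat e_k\rangle|^2$. By Takagi's factorization, a passive transformation diagonalizes $\langle\hat a_j\hat a_k\rangle$. In that basis, the Cauchy-Schwarz inequality gives $|\langle\hat a_k^2\rangle|^2\le N_k(N_k+1)$. Summing over $k$ and multiplying by $(1-\eta)^2$ gives

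$$
m^2\le n(n+1-\eta). \tag{B2}
$$

Put $Z=Y_a/2m$. Its spectrum is symmetric about zero and $\operatorname{Tr}Z^2=2$, so $\|Z\|\le1$. Choose

$$
h=\lambda\mathbb 1+\mu Z,\qquad\lambda\ge\mu\ge0,
$$

which is positive semidefinite. If $m=0$, only $\mu=0$ will be needed.

A matrix that anticommutes with $\Omega$ is traceless. It follows that

$$
\begin{aligned}
&\operatorname{Tr}Y=4n,\qquad\operatorname{Tr}ZY=4m,\qquad\operatorname{Tr}[h^2+(h\Omega)^2]=4\mu^2,\\
&\operatorname{Tr}Z^2Y=\operatorname{Tr}Z^2Y_c\le4n,\qquad\operatorname{Tr}ZY^2=4m\operatorname{Tr}Z^2Y_c\le16nm,\\
&\operatorname{Tr}Y^2\le8(n^2+m^2),\\
&\operatorname{Tr}(ZY)^2=\operatorname{Tr}(ZY_c)^2+4m^2\operatorname{Tr}Z^4\le8(n^2+m^2).
\end{aligned} \tag{B3}
$$

All of these are equalities for one mode. Now expand

$$
\Phi_{\mathbb 1}=\tfrac12\operatorname{Tr}hY-\tfrac18\operatorname{Tr}\left[h^2+(h\Omega)^2+2h^2Y+(hY)^2\right].
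$$

Since $\lambda,\mu\ge0$, each trace bounded in Eq. (B3) has a nonpositive coefficient. Set $h_{1,2}=\lambda\pm\mu$, $X=1+2n+2m$, and $P=1+2n-2m$. For all $h_1\ge h_2\ge0$ we then have

$$
\Phi_{\mathbb 1}\ge\varphi\equiv\tfrac12[h_1(X-1)+h_2(P-1)]-\tfrac18\left(h_1^2X^2+h_2^2P^2-2h_1h_2\right). \tag{B4}
$$

### 2. The scalar problem

Let $u=XP-1=4(n+n^2-m^2)$ and $t=4n/u-1$. By Eq. (B2), $u\ge4\eta n>0$, so $t\le\ell$. At fixed $n$, $t$ increases with $m$ and vanishes at $m=n$.

The function $\varphi$ is strictly concave. Its stationarity conditions are

$$
h_1X^2-h_2=2(X-1),\qquad h_2P^2-h_1=2(P-1).
$$

Using $(X-1)(P-1)=-tu$, their solution is

$$
h_1=\frac{2(1-tP)}{u+2},\qquad h_2=\frac{2(1-tX)}{u+2},\qquad
\varphi=\frac{u(1+t^2)}{2(u+2)}=j(t). \tag{B5}
$$

There are three cases.

(i) If $t\ge0$ and $tX\le1$, the solution (B5) satisfies $h_1\ge h_2\ge0$. It gives $\varphi=j(t)\ge j(t_*)$.

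(ii) If $t<0$, then $m<n$. Take $h_1=h_2=\lambda=1/(1+2n)$. This gives $\varphi=2n\lambda-\lambda^2(n+n^2+m^2)>j(0)>j(t_*)$.

(iii) If $tX>1$, take $h_2=0$ and $h_1=2(X-1)/X^2$. This gives $\varphi=\frac12(1-1/X)^2$. By continuity, some $m'\in(n,m)$ has $t'X'=1$, with $0<t'<\ell$ and $1<X'<X$. At $m'$ the solution (B5) has $h_2=0$, so $j(t')=\frac12(1-1/X')^2$. Hence $\varphi>j(t')\ge j(t_*)$.

This proves Eq. (B1). For $N=0$, take $h=0$.

### 3. Weights of both signs

Let $g_i=\pm g_\pm$ on the two groups, with $g_\pm\ge0$, and put $v_\pm=\kappa_\pm g_\pm$. Let $h_\pm\ge0$ satisfy Eq. (B1) for the diagonal blocks $S_{++}$ and $S_{--}$. For $h=v_+h_+\oplus(-v_-h_-)$,

$$
\begin{aligned}
\Phi_v(h;S)={}&v_+^2\Phi_{\mathbb 1}(h_+;S_{++})+v_-^2\Phi_{\mathbb 1}(h_-;S_{--})\\
&+\tfrac14v_+v_-\operatorname{Tr}\left(h_+S_{+-}h_-S_{+-}^{\rm T}\right).
\end{aligned}
$$

The last trace is nonnegative because $h_\pm\ge0$. Equation (3) therefore gives

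$$
\boldsymbol g^{\rm T}H\boldsymbol g\le g_+^2F_{\eta_+}(N_+)+g_-^2F_{\eta_-}(N_-). \tag{B6}
$$

Equation (B6) extends to $\eta_\pm=1$. Its right side is continuous there. Its left side is lower semicontinuous, being the supremum of $2\partial_{\boldsymbol g}\langle\hat O\rangle-\langle\hat O^2\rangle$ over bounded observables $\hat O$.

Taking $g_\pm=W_\pm/F_{\eta_\pm}(N_\pm)$ in Eq. (2) proves the lower bound in Eq. (9). A nonempty group with no photons gives $\mathcal E=\infty$.

## Appendix C: Attainability

Consider one group with the probe (5). The only nonvacuum input is the source mode, and all transformations are passive. Hence $\hat f$ is in the vacuum, and $\hat c$ is the source attenuated by $(N_0-n)/N_0=1/(1+t)$. Mode $\hat c$ contains $n/t$ photons, of which the signal supplies the fraction $\eta Nt/n=q$. Its covariance matrix $\operatorname{diag}(X_c,P_c)$ obeys

$$
X_c-P_c=\frac{4\sqrt{N_0(N_0+1)}}{1+t},\qquad 1+X_cP_c=\frac{2(1+2n+t)}{1+t}.
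$$

The generator of a common phase is

$$
\hat B^\dagger\hat B=q\,\hat c^\dagger\hat c+(1-q)\hat f^\dagger\hat f+\sqrt{q(1-q)}\,(\hat c^\dagger\hat f+\hat f^\dagger\hat c).
$$

Put $\hat L_1=-\{\hat x_c,\hat p_c\}$ and $\hat L_2=2i(\hat c^\dagger\hat f-\hat f^\dagger\hat c)$. Both have zero mean, and

$$
\begin{aligned}
&i\langle[\hat c^\dagger\hat c,\hat L_1]\rangle=X_c-P_c,\qquad\langle\hat L_1^2\rangle=1+X_cP_c,\\
&i\langle[\hat c^\dagger\hat f+\hat f^\dagger\hat c,\hat L_2]\rangle=\langle\hat L_2^2\rangle=4n/t .
\end{aligned}
$$

Cross terms vanish because they are odd in $\hat f$. The observable (11) thus satisfies

$$
i\langle[\hat B^\dagger\hat B,\hat L]\rangle=\langle\hat L^2\rangle
=\frac{8\kappa^2n(n+nt+t)}{1+2n+t}+4\kappa n(1-\kappa t)=F_\eta(N,t), \tag{C1}
$$

where the last step uses $N=(1+\kappa)n$. This is the full quantum Fisher information of the probe. Indeed, its environment occupies one mode with $u=4n/(1+t)$, so Eqs. (3) and (B5) give the matching upper bound. For $\eta=1$, take $q=1$, $N_0=N$, and $n=t=0$ in Eq. (11), which gives $8N(N+1)$.

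Now $\hat B=\sum_i\sqrt{\pi_i}\,\hat b_i$ with $\pi_i=|w_i|/W_\pm$, and the signal modes orthogonal to $\hat B$ are empty. The operator $\hat b_i^\dagger\hat b_i-\pi_i\hat B^\dagger\hat B$ is a sum of normally ordered terms, each containing an empty mode. Such terms contribute nothing to the expected commutator with $\hat L$. Hence

$$
\partial_{\phi_i}\langle\hat L\rangle=\pi_iF_\eta(N,t).
$$

At $t=t_*$, the estimator $W_+\hat L_+/F_+-W_-\hat L_-/F_-$ therefore has zero mean and gradient $\boldsymbol w$ with respect to all $M$ phases. Its variance is $W_+^2/F_++W_-^2/F_-$. This completes the proof of Eq. (9).

## Appendix D: Probes without idlers

Take weights of one sign, uniform $\eta<1$, and $\boldsymbol g=(1,\dots,1)^{\rm T}$.

### 1. Necessity of the idler

Suppose a probe attains $1/F_\eta(\bar N)$ with $\bar N>N_{\rm th}$. Then the inequalities of Appendices A and B are tight, so case (i) holds with $t=z<\ell$.

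Since $P>0$, we have $zX<z(2+4n)<1$, and thus $h>0$. Equation (A2) forces $\boldsymbol d=0$. Equality in $\operatorname{Tr}Y_c^2\le8n^2$ forces a single occupied signal mode.

Without an idler, the output is then an undisplaced single-mode state. If its principal variances are $X_o$ and $P_o$, its Fisher information is $(X_o-P_o)^2/(1+X_oP_o)$ [8,16]. At fixed energy this increases with $|\langle\hat a^2\rangle|$, so it is at most the squeezed-vacuum value $F_\eta(\bar N,\ell)$. Since $F_\eta(\bar N,\ell)<F_\eta(\bar N)$, this is a contradiction.

### 2. The idler-free optimum

The Fisher information of a Gaussian model is the sum of $2\dot{\boldsymbol d}^{\rm T}V^{-1}\dot{\boldsymbol d}$ and the information of the undisplaced model. The optimal observable for the latter is quadratic [16].

Let $s$ of the input photons be in the fluctuations. The smallest eigenvalue of the input covariance matrix is then at least $(\sqrt{s+1}-\sqrt s)^2$. So the displacement contribution is at most the second term of Eq. (10).

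For the undisplaced model, let $\hat h$ be a quadratic output observable with pair-creation part $\frac12\sum_{jk}C_{jk}\hat b_j^\dagger\hat b_k^\dagger$. Separating terms with zero, one, and two operators $\hat o_i^\dagger$ gives

$$
\operatorname{Var}\hat h=\eta^2(T_0+\ell T_1+\ell^2T_2).
$$

Here, with $\hat h$ written in the input modes,

$$
T_0=\operatorname{Var}_{\rm in}\hat h,\qquad T_1=\sum_i\langle[\hat a_i,\hat h]^\dagger[\hat a_i,\hat h]\rangle_{\rm in},\qquad T_2=\tfrac12\sum_{jk}|C_{jk}|^2 .
$$

Let $\hat N=\sum_i\hat a_i^\dagger\hat a_i$. The slope of the output mean is $\eta\gamma$, where

$$
\gamma=i\langle[\hat N,\hat h]\rangle_{\rm in}=-2\operatorname{Im}\sum_i\langle\hat a_i^\dagger[\hat a_i,\hat h]\rangle_{\rm in}=-2\operatorname{Im}\sum_{jk}C_{jk}\langle\hat a_j^\dagger\hat a_k^\dagger\rangle_{\rm in}.
$$

As in Appendix B, $\sum_{jk}|\langle\hat a_j\hat a_k\rangle|^2\le s(s+1)$, and Eq. (1) gives $\operatorname{Var}\hat N\le2s(s+1)$. The Cauchy-Schwarz inequality applied to the three forms of $\gamma$ yields

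$$
\gamma^2\le8s(s+1)T_0,\qquad\gamma^2\le4sT_1,\qquad\gamma^2\le8s(s+1)T_2 .
$$

Consequently,

$$
\frac{\operatorname{Var}\hat h}{\eta^2\gamma^2}\ge\frac\ell{4s}+\frac{1+\ell^2}{8s(s+1)}=\frac1{F_\eta(s,\ell)}. \tag{D1}
$$

This bounds the undisplaced contribution by the first term of Eq. (10). A squeezed vacuum displaced along its antisqueezed axis attains both terms. Dividing it among the nodes as in Appendix C proves Eq. (10).

## Appendix E: Arbitrary transmissivities

### 1. Upper bound

Equation (6) gives

$$
\frac1{F_\eta(N)}\le\frac1{F_\eta(N,0)}=\frac\ell{4N}+\frac1{4N(2N+1)}\le\frac\ell{4N}+\frac1{8N^2}.
$$

Without an idler, Eq. (D1) gives $1/F_\eta(N,\ell)\le\ell/4N+(1+\ell^2)/8N^2$.

Probe each class independently with $N_\alpha=\bar NW_\alpha\sqrt{\ell_\alpha}/A$ photons, where $W_\alpha=\sum_{i\in\alpha}|w_i|$. Summing the errors $W_\alpha^2/F$ gives at most $(A^2/4\bar N)(1+K/\bar N)$ in both cases.

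### 2. Lower bound

Choose $g_i=\operatorname{sgn}(w_i)\sqrt{\ell_i}$. Then $v_i=\operatorname{sgn}(w_i)\sqrt{\kappa_i}$, and the classes correspond to the distinct nonzero eigenvalues of $v$. Equation (A1) with $\boldsymbol\beta=V^{-1}v\boldsymbol d$ gives $\boldsymbol g^{\rm T}H\boldsymbol g\le4(\bar N-J)$, where

$$
J=\sup_h\Phi_v(h;V)+\tfrac12\boldsymbol d^{\rm T}vV^{-1}v\boldsymbol d .
$$

Both terms of $J$ are nonnegative. Optimizing the scale of $\boldsymbol g$ in Eq. (2) gives $\mathcal E\ge(A^2/4\bar N)(1+J/\bar N)$.

Suppose Eq. (12) fails. Then there is a sequence of probes with $\bar N\to\infty$, $\mathcal E=O(1/\bar N)$, and $J\le K-\epsilon$ for some $\epsilon>0$. Equation (3) with $h=0$ implies $\mathcal E\ge\ell_iw_i^2/4N_i$. Every $N_i/\bar N$ is therefore bounded away from zero.

With idlers, take the environment to be the $M$ loss modes. Without idlers, add to it the $M$ undisplaced modes of the standard Gaussian purification [17]. Their marginal is thermal, with the symplectic eigenvalues of the probe. In both cases, $\|V\|$ and $|\boldsymbol d|^2$ are $O(\bar N)$.

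Write $V=\sum_j\nu_j\boldsymbol r_j\boldsymbol r_j^{\rm T}$ and $v_{jk}=\boldsymbol r_j^{\rm T}v\boldsymbol r_k$. Pass to a subsequence along which the $\boldsymbol r_j$ and $V/\bar N$ converge, $\boldsymbol d/\sqrt{\bar N}\to\boldsymbol\delta$, and each $\nu_j$ either converges or tends to infinity. Call $j$ *large* in the last case. Let $E$ be the span of the limits of the large eigenvectors.

*Step 1: $E$ contains a vector from every class.* Let $j$ be large and $k$ not large. The choice $h=\tau(\boldsymbol r_j\boldsymbol r_k^{\rm T}+\boldsymbol r_k\boldsymbol r_j^{\rm T})$ gives

$$
\Phi_v=\nu_j\left(\tfrac12\tau v_{jk}-\tfrac14\tau^2\nu_k\right)+O(1).
$$

Unless $v_{jk}\to0$, this diverges for a small fixed $\tau$ of suitable sign. Thus $E$ is invariant under $v$, and it splits along the eigenspaces of $v$.

Boundedness of $\boldsymbol d^{\rm T}vV^{-1}v\boldsymbol d$ implies $v\boldsymbol\delta\in E$. Since $\boldsymbol\delta$ has no component in the kernel of $v$, also $\boldsymbol\delta\in E$. The limit of $S/\bar N$ is therefore supported on $E$. This limit has positive trace on every class, so $E$ contains a unit vector $\boldsymbol\xi_\alpha$ supported on class $\alpha$, for each $\alpha$.

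*Step 2: the large quadratures.* Take

$$
h_0=\sum_{j,k\ \rm large}v_{jk}(\nu_j^{-1}+\nu_k^{-1})\,\boldsymbol r_j\boldsymbol r_k^{\rm T}.
$$

Then $h_0\to0$, and

$$
\begin{aligned}
\Phi_v(h_0;V)&=\frac18\sum_{j,k\ \rm large}v_{jk}^2\frac{(\nu_j+\nu_k)^2}{\nu_j\nu_k}+o(1)\\
&\ge\tfrac12\operatorname{Tr}(v|_E)^2+o(1)\ \ge\ \tfrac12\sum_\alpha\kappa_\alpha+o(1).
\end{aligned} \tag{E1}
$$

With idlers, this contradicts $J\le K-\epsilon$.

*Step 3: the squeezed quadratures.* Without idlers, $V=R+\mathbb 1-T^2$ and $R=TV_0T$. Here $T$ equals $\sqrt{1-\eta_i}$ on mode $i$, and $V_0$ is the covariance matrix of the purified input. Purity means $V_0\Omega V_0=\Omega$, so

$$
RT^{-2}\Omega R=T^2\Omega .
$$

Let $\Pi$ project onto the large eigenvectors, and put $\boldsymbol y_\alpha=V^{-1}\Pi\boldsymbol\xi_\alpha$. Then $\boldsymbol y_\alpha\to0$ and $R\boldsymbol y_\alpha\to\boldsymbol\xi_\alpha$. The vectors $\boldsymbol\zeta_\alpha=(1-\eta_\alpha)T^{-2}\Omega R\boldsymbol y_\alpha$ thus satisfy

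$$
\boldsymbol\zeta_\alpha\to\Omega\boldsymbol\xi_\alpha,\qquad R\boldsymbol\zeta_\alpha\to0,\qquad V\boldsymbol\zeta_\alpha\to\eta_\alpha\Omega\boldsymbol\xi_\alpha .
$$

Take $h'=\sum_\alpha\tau_\alpha\boldsymbol\zeta_\alpha\boldsymbol\zeta_\alpha^{\rm T}$ with $\tau_\alpha=-2v_\alpha(1-\eta_\alpha)/\eta_\alpha^2$. Different classes decouple in the limit, so

$$
\Phi_v(h';V)\to\sum_\alpha\left[-\tfrac12\tau_\alpha v_\alpha(1-\eta_\alpha)-\tfrac18\tau_\alpha^2\eta_\alpha^2\right]=\tfrac12\sum_\alpha\ell_\alpha .
$$

The cross terms in $\Phi_v(h_0+h';V)$ tend to zero, because $h_0\to0$ while $h'$ and $Vh'V$ stay bounded. Together with Eq. (E1), this gives $\liminf J\ge\frac12\sum_\alpha(\kappa_\alpha+\ell_\alpha)$. This contradicts $J\le K-\epsilon$ and completes the proof of Eq. (12).

## References

[1] T. J. Proctor, P. A. Knott, and J. A. Dunningham, Phys. Rev. Lett. **120**, 080501 (2018).

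[2] W. Ge, K. Jacobs, Z. Eldredge, A. V. Gorshkov, and M. Foss-Feig, Phys. Rev. Lett. **121**, 043604 (2018).

[3] X. Guo *et al.*, Nat. Phys. **16**, 281 (2020).

[4] C. Oh, C. Lee, S. H. Lie, and H. Jeong, Optimal distributed quantum sensing using Gaussian states, arXiv:1910.00823.

[5] C. Oh, L. Jiang, and C. Lee, Distributed quantum phase sensing for arbitrary positive and negative weights, arXiv:2108.04119.

[6] T. Matsubara, P. Facchi, V. Giovannetti, and K. Yuasa, New J. Phys. **21**, 033014 (2019).

[7] Z. Gong and S. Guha, No-go theorem for ancilla-assisted Gaussian enhancement in passive-unitary estimation, arXiv:2606.00256.

[8] M. Aspachs, J. Calsamiglia, R. Muñoz-Tapia, and E. Bagan, Phys. Rev. A **79**, 033834 (2009).

[9] X.-X. Zhang, Y.-X. Yang, and X.-B. Wang, Lossy quantum optical metrology with squeezed states, arXiv:1206.1954.

[10] Z. Huang, C. Macchiavello, L. Maccone, and P. Kok, Ancilla-assisted schemes are beneficial for Gaussian state phase estimation, arXiv:1811.10554.

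[11] H. Mermer, Ö. E. Müstecaplıoğlu, and M. G. A. Paris, Phase estimation and loss asymmetry in passive and active interferometry, arXiv:2612.09810.

[12] B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011); B. M. Escher, L. Davidovich, N. Zagury, and R. L. de Matos Filho, Phys. Rev. Lett. **109**, 190404 (2012).

[13] P. Faist, M. P. Woods, V. V. Albert, J. M. Renes, J. Eisert, and J. Preskill, Time-energy uncertainty relation for noisy quantum metrology, arXiv:2207.13707.

[14] C. Oh, C. Lee, C. Rockstuhl, H. Jeong, J. Kim, H. Nha, and S.-Y. Lee, npj Quantum Inf. **5**, 10 (2019).

[15] R. Yanagimoto *et al.*, Mesoscopic ultrafast nonlinear optics: The emergence of multimode quantum non-Gaussian physics, arXiv:2311.13775.

[16] A. Monras, Phase space formalism for quantum estimation of Gaussian states, arXiv:1303.3682.

[17] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).
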